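# Global Linear Convergence of Frank-Wolfe without an Active Set

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Frank-Wolfe (FW) algorithm needs only a linear minimization oracle and a few vectors of memory, but it converges sublinearly. Its linearly convergent variants give up one of these two advantages. They either store the iterate as an explicit combination of atoms, which can take quadratic memory, or use an inequality description of the domain and an oracle over its faces. We show that neither sacrifice is necessary. On every polytope, a constant number of vectors and the standard oracle suffice for global linear convergence, with a method that has no away steps. A second, deterministic method stores logarithmically many vectors and makes $\tilde O(\sqrt\kappa\,\mathcal E^{3/2}\log(1/\epsilon))$ oracle calls, where $\kappa$ and $\mathcal E$ are the condition numbers of the objective and of the polytope. For the base polytope we also remove the dependence on $\mathcal E$. In particular, submodular functions can be minimized in strongly polynomial time and linear space.

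---

The Frank-Wolfe algorithm [8] is the method of choice when linear optimization over the domain is easy and projection is not. Lacoste-Julien and Jaggi [17] proved that its away-steps, pairwise and fully-corrective variants converge linearly on every polytope, wherever the optimum lies. Their rate is governed by one geometric quantity, the pyramidal width.

All of these variants maintain an *active set*, the list of atoms that make up the current iterate. In dimension $d$, this list may need $d+1$ atoms even after Carathéodory reduction. Storing it and searching it for an away atom then costs order $d^2$, against order $d$ for the original algorithm. Removing the active set has been a goal since the work of Garber and Meshi [12]. The known solutions change the way the domain is accessed.

**Contributions.** We remove the active set while keeping the standard oracle.

- A method with $O(1)$ vectors converges linearly on every polytope (Theorem 1). It calls the original FW algorithm on a shrinking sequence of copies of the domain.
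- With logarithmically many vectors, the rate is accelerated in $\kappa$ and is within a factor $\tilde O(\sqrt{\mathcal E})$ of accelerated away-steps FW (Theorem 2). Each oracle call comes with $\tilde O(d)$ arithmetic operations.
- On base polytopes, $O(1)$ vectors give a linear rate that does not depend on the submodular function (Theorem 5 and Corollary 6). To our knowledge, the underlying algorithm is the first polynomial-time algorithm for submodular minimization that runs in linear space.

| Method | Access to the domain | Vectors stored | Oracle calls per halving of the error |
|---|---|---|---|
| Away-steps FW [17] | standard oracle | active set | $O(\kappa\mathcal E)$ |
| The same, accelerated [17] | standard oracle | active set | $\tilde O(\sqrt\kappa\,\mathcal E)$ |
| Decomposition-invariant [2, 10, 12] | inequalities and face oracle | $O(1)$ | depends on the inequalities |
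| Theorem 1 | standard oracle | $O(1)$ | $O(d^3\kappa\mathcal E)$ |
| Theorem 2 | standard oracle | $O(\log(2\kappa\mathcal E))$ | $\tilde O(\sqrt\kappa\,\mathcal E^{3/2})$ |
| Corollary 6 (base polytopes) | standard oracle | $O(1)$ | $\sqrt\kappa\,d^{O(1)}$ |

**Related Work.** The global linear rates of [3, 11, 17] rely on an explicit decomposition of the iterate. Decomposition-invariant methods were introduced in [12] for structured polytopes and extended in [2] and, most recently, by Garber [10]. They use the inequalities of the domain to stay feasible, and they optimize over its faces. As [10] points out, this is in general a stronger oracle than the standard one. Lan [18] obtains a linear rate by restarting FW on shrinking domains. His domains are intersections with balls, which also require a stronger oracle.

Woodworth and Srebro [27] asked how memory affects the oracle complexity of convex optimization in general. Optimal query complexity needs superlinear memory [20]. For feasibility problems with a separation oracle, nearly linear memory forces polynomial dependence on $1/\epsilon$ [4]. Our results show that smooth optimization over a polytope behaves differently.

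For submodular minimization, the known bound for Wolfe's algorithm is pseudo-polynomial [5]. The polynomial algorithms we know of keep $\Omega(d)$ vertices or cutting planes, a matrix, or a directed graph on the ground set; see for example [6, 7, 15, 25]. Closest to Theorem 5 is the work of Dadush, Végh and Zambelli [6], who obtain strongly polynomial algorithms from approximate solvers such as FW. They maintain a graph of precedence relations, which can take order $d^2$ bits.

Several of our tools are borrowed. Fixing part of the solution after an approximate solve goes back to Tardos [26]. Recomputing in place of storing is the checkpointing idea of automatic differentiation [13]. Appendix C combines optimistic updates [23] with sliding [19]. Merging elements that no minimizer separates is standard in submodular minimization [15].

**Setup.** We consider
$$\min_{x\in\mathcal M}f(x),\qquad \mathcal M=\operatorname{conv}(\mathcal A),\qquad \mathrm{LMO}(r)\in\arg\min_{v\in\mathcal A}\langle r,v\rangle .$$
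Here $\mathcal A\subset\mathbb R^d$ is a finite set of at least two *atoms*, accessible only through the linear minimization oracle LMO. The function $f$ is $\mu$-strongly convex with $L$-Lipschitz gradient on $\mathbb R^d$. We write $x^*$ for its minimizer over $\mathcal M$, $h(x)=f(x)-f(x^*)$ for the error, and $\kappa=L/\mu$.

Let $M$ be the diameter of $\mathcal M$, let $\delta$ be the pyramidal width of $\mathcal A$, and let $\mathcal E=(M/\delta)^2\ge1$ be the *eccentricity* [17]. The notation $\tilde O$ hides powers of $\ell:=\log_2(2\kappa\mathcal E)$. In Sections 1–3 we use exact arithmetic and count stored vectors and scalars. In Section 4 we also count bits.

**The Original Frank-Wolfe Algorithm.** On an objective $g$, the algorithm iterates
$$s_k=\mathrm{LMO}(\nabla g(p_k)),\qquad p_{k+1}=p_k+\tfrac2{k+2}(s_k-p_k).$$
After $T\ge1$ steps,
$$p_T=\sum_{k=0}^{T-1}\frac{2(k+1)}{T(T+1)}\,s_k .\tag{1}$$
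If $g$ is convex with $L_g$-Lipschitz gradient, then
$$g(p_T)-\min_{\mathcal M}g\le\frac{2L_gM^2}{T+2}.\tag{2}$$
Moreover, some iterate has *FW gap* $\langle\nabla g(p_k),p_k-s_k\rangle=O(L_gM^2/T)$ [16, Theorems 1 and 2]. For $T=1$, the descent lemma gives the sharper error bound $L_gM^2/2$.

## 1 Frank-Wolfe Variants without an Active Set

Away steps exist to take back weight that was given to the wrong atoms. Our variants assign weight permanently only when it provably never has to be taken back.

Both maintain a vector $z$, which is a nonnegative combination of atoms of total weight $1-\eta$. The remaining weight $\eta>0$ is free. The points still reachable form a scaled copy $z+\eta\mathcal M\subseteq\mathcal M$ of the domain, and the LMO of $\mathcal M$ also serves this copy. The invariant is
$$x^*\in z+\eta\mathcal M .\tag{3}$$
Under (3), a single FW step on the copy has error at most $L\eta^2M^2/2$. It is therefore enough to decrease $\eta$ geometrically.

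**Committing Frank-Wolfe.** Set
$$\theta=\frac1{8(d+1)},\qquad T=\lceil36\,\kappa\mathcal E/\theta^2\rceil .$$
The subroutine $\mathrm{FW}(z,\eta)$ runs $T$ steps of the original algorithm on $p\mapsto f(z+\eta p)$ and returns $z+\eta p_T$. It also returns one of the atoms $s_k$, with the index $k$ drawn in advance according to the weights in (1).

> **Algorithm 1: Committing Frank-Wolfe (CFW)**
>
> Start with $z:=0$ and $\eta:=1$. For $t=0,1,\dots$:
> 1. $(x^{(t)},v):=\mathrm{FW}(z,\eta)$. *(propose an atom)*
> 2. $(x',\cdot):=\mathrm{FW}\big(z+2\theta\eta v,\,(1-2\theta)\eta\big)$. *(try it with double weight)*
> 3. If $\|x^{(t)}-x'\|\le\frac23\eta\theta\delta$, set $z:=z+\theta\eta v$ and then $\eta:=(1-\theta)\eta$. *(commit)*

**Replay Frank-Wolfe.** CFW commits one atom at a time. The second variant commits half of the free weight at once, which requires an accurate decomposition with few terms.

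We do not store this decomposition. The atoms of a FW run on $p\mapsto\frac12\|c+p\|^2$ from a fixed starting point are determined by the single vector $c$, so they can be regenerated by repeating the run. For this we assume that the LMO gives the same answer to the same query.

We call a weighted list of atoms *replayable* if it can be enumerated in this way from a few stored vectors. Appendix C constructs an approximate projection onto $\mathcal M$ that works in $J$ phases and outputs a replayable list of at most $\bar n:=1+129\mathcal EJ$ atoms. We take $J=C\ell$, rounded up, for a large absolute constant $C$.

> **Algorithm 2: Replay Frank-Wolfe (RFW)**
>
> Start with $z:=0$ and $\eta:=1$. While $L\eta^2M^2>2\epsilon$:
> 1. Run $O(\sqrt\kappa J)$ steps of accelerated projected gradient on $p\mapsto f(z+\eta p)$, using the projection of Appendix C. Let $\sum_i\alpha_iv_i$ be the last iterate.
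> 2. In one replay, with $c_i=(\alpha_i-\frac1{2\bar n})_+$, set $z:=z+\eta\sum_ic_iv_i$ and then $\eta:=\eta(1-\sum_ic_i)$.
>
> Return the result of one FW step on $z+\eta\mathcal M$.

## 2 Global Linear Convergence Analysis

### 2.1 Intuition for the Convergence Proofs

**Proof Sketch for CFW.** Consider the largest weight that an atom can receive in any decomposition of a given point. This quantity has two properties.

1. It is $1/\delta$-Lipschitz in the point. A low-accuracy solution can therefore certify that the exact optimum admits a given weight on a given atom.
2. An atom drawn from any decomposition admits weight $\Omega(1/d)$ with probability at least $1/2$. This holds even though FW itself spreads its weight very thinly.

After a commitment we face a problem with the same $\kappa$ and the same $\mathcal E$. Every round thus needs the same relative accuracy and has the same cost.

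**Proof Sketch for RFW.** To halve the distance to a projection, it suffices to move a small amount of weight from old atoms to $O(\mathcal E)$ new ones. The new atoms come from one FW run, so one vector describes them. We choose the removed weights to have maximum entropy, so a second vector describes those.

Searching the list for an away atom at every step would cost $O(\mathcal E)$ replays per halving. An optimistic update reduces this to $\tilde O(\sqrt{\mathcal E})$. After $O(\ell)$ halvings, the accuracy is high enough to commit half of the weight and discard the list.

### 2.2 Convergence Results

**Theorem 1.** *CFW stores $O(1)$ vectors and scalars. Each round uses $O(d^2\kappa\mathcal E)$ gradients and LMO calls, with $O(d)$ arithmetic operations per call. The iterates are feasible, the invariant (3) always holds, and*
$$\mathbb E\,h(x^{(t)})\le LM^2\Big(1-\frac1{16(d+1)}\Big)^t .$$
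*For $\epsilon\le LM^2/2$, expected error $\epsilon$ is thus reached after $O\big(d^3\kappa\mathcal E\log(LM^2/\epsilon)\big)$ calls.*

**Theorem 2.** *Let $\epsilon\le LM^2/2$. RFW is deterministic and stores $O(\ell)$ vectors and $O(\ell^2)$ scalars. It returns $x\in\mathcal M$ with $h(x)\le\epsilon$ using*
$$\tilde O\Big(\sqrt\kappa\,\log\frac{LM^2}{\epsilon}\Big)\text{ gradients}\qquad\text{and}\qquad\tilde O\Big(\sqrt\kappa\,\mathcal E^{3/2}\log\frac{LM^2}{\epsilon}\Big)\text{ LMO calls},$$
*with $\tilde O(d)$ arithmetic operations per call.*

The proofs are in Appendices B and C. In both theorems the rate is independent of the location of $x^*$, and the number of stored vectors is independent of $\epsilon$.

Any positive lower bound on $\delta$ may be used in its place. If none is known, one can halve a guess until the FW gap of the output is at most $\epsilon$. The output is feasible for every guess, and its gap is at most $M\sqrt{2Lh}$ once $h\le LM^2/2$ [17, Theorem 2].

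## 3 Pyramidal Width and the Weight of an Atom

We use one property of the pyramidal width. It is [17, Theorem 3] for the objective $\frac12\|\cdot-y\|^2$. Let $x\ne y$ be points of $\mathcal M$, and let $\mathcal S$ be the support of any decomposition of $x$. Then
$$\max_{s\in\mathcal A,\ v\in\mathcal S}\langle y-x,\,s-v\rangle\ \ge\ \delta\,\|y-x\| .\tag{4}$$

It follows that nearby points have nearby decompositions. Versions of this fact appear in [11, 14]; we include a proof in Appendix A.

**Lemma 3.** *Let $x=\sum_{i=1}^n\alpha_iv_i$ be a convex combination of atoms, with repetitions allowed. Let $y\in\mathcal M$ and $\min\{1,\|x-y\|/\delta\}\le t\le1$. Then*
$$y=\sum_i(\alpha_i-\Delta_i)v_i+tq\qquad\text{for some } q\in\mathcal M \text{ and } 0\le\Delta_i\le\alpha_i \text{ with } \sum_i\Delta_i=t.$$

**Admissible Weight.** For $v\in\mathcal A$ and $p\in\mathcal M$, define
$$\omega_v(p):=\max\{t\in[0,1]:\ p\in tv+(1-t)\mathcal M\}.$$
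Since $v\in\mathcal M$, the membership holds for every $t\in[0,\omega_v(p)]$. The quantity $\omega_v(p)$ does not refer to a particular decomposition of $p$.

**Lemma 4.**

*(a) For every atom $v$, the function $\omega_v$ is $1/\delta$-Lipschitz on $\mathcal M$.*

*(b) In every decomposition of $p\in\mathcal M$, the atoms with $\omega_v(p)\ge\frac1{2(d+1)}$ carry total weight at least $\frac12$.*

**Examples of Values.** The proof of Theorem 1 uses $\delta$ only through Lemma 4(a), so any Lipschitz constant of the functions $\omega_v$ can replace $1/\delta$. If $\mathcal M=\{x\ge0:Ax=b\}$ has 0/1 atoms, then $\omega_v(p)=\min_{i:v_i=1}p_i$, and one may take $\delta=1$. This covers the simplex, the path polytopes of acyclic graphs and the Birkhoff polytope, in any orthonormal coordinate system.

## 4 The Base Polytope

Let $F$ be a submodular function on $V=\{1,\dots,d\}$ with $F(\emptyset)=0$. Its base polytope is
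$$B(F)=\{x\in\mathbb R^d:\ x(V)=F(V),\ x(S)\le F(S)\text{ for all }S\subseteq V\}.$$
The LMO is the greedy algorithm, which evaluates $F$ on $d$ sets.

Lacoste-Julien and Jaggi [17, Appendix A.2] observed that FW variants would depend only logarithmically on the magnitude of $F$ if the eccentricity of $B(F)$ did not depend on it. That hypothesis fails. For the cut function of two disjoint edges with weights $1$ and $U$, the base polytope is a rectangle of aspect ratio $U$. Theorems 1 and 2 are therefore only pseudo-polynomial here.

We can still solve to low accuracy and then commit. What we commit to is now a pair of elements that no minimizer separates.

**Theorem 5.** *A deterministic algorithm finds an exact minimizer of any submodular function $F$ with $O(d^{14})$ calls to the LMO of $B(F)$ and $d^{O(1)}$ arithmetic operations, while storing $O(d)$ numbers. If $F$ is integer-valued and $|F|\le U$, it uses $O(d\log(2dU))$ bits of memory.*

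**Corollary 6.** *On $\mathcal M=B(F)$, a feasible point with error $\epsilon\le LM^2/2$ can be found with $O(1)$ vectors, $O(\sqrt\kappa\log(LM^2/\epsilon))$ gradients, and $O(d^{15})$ LMO calls per gradient.*

**Proof Sketch.** The relevant scale is the norm $\gamma$ of the *shortest* vertex of $B(F)$, however large the other vertices are. The normal cone of that vertex is wide. As a result, normalized subgradient steps reach accuracy $\gamma/d^{O(1)}$ in polynomial time.

By submodularity, there is also a pair of elements such that every set separating them is suboptimal by at least $\gamma/(2d^3)$. Low accuracy therefore suffices to find a pair that can be merged. No information about other pairs has to be remembered. Appendix D gives the details.

**Discussion.** Linear convergence on polytopes needs neither an active set nor a stronger oracle. With $f(x)=\frac12\|x-a\|^2$, our methods compute high-accuracy feasible projections. They can thus serve as the projection step of algorithms for non-strongly convex, stochastic or online problems.

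Our bounds do not match those of the active-set methods. Theorem 2 loses a factor $\tilde O(\sqrt{\mathcal E})$ in LMO calls against accelerated away-steps FW, and we do not know whether some loss is necessary. The rates also lack the adaptivity to the optimal face obtained in [10]. The exponent in Theorem 5 is far from practical, and we have not tried to optimize it.

---

# Appendix

**Outline.** Appendix A proves the two geometric lemmas. Appendix B analyzes CFW. Appendix C constructs the replayable projection and analyzes RFW. Appendix D treats the base polytope and is independent of the others.

## A Pyramidal Width and Admissible Weights

**Proof of Lemma 3.** For $t\in[0,1]$, let $C_t$ be the set of all points of the stated form. We have $C_0=\{x\}$ and $C_1=\mathcal M$. The sets $C_t$ increase with $t$, because removed weight can be put back through $q$. The set $\{(t,x'):x'\in C_t\}$ is compact.

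Fix $0<\delta'<\delta$, and let $(t,x')$ minimize $\|y-x'\|+\delta't$ over this set. Suppose that $x'\ne y$. Then $t<1$, since otherwise $(1,y)$ would be better.

Expand $q$ into atoms to obtain a decomposition of $x'$, and take $s,v$ attaining the maximum in (4) for it. For small $\sigma>0$, moving weight $\sigma$ from $v$ to $s$ gives a point $x'+\sigma(s-v)\in C_{t+\sigma}$. The derivative of the objective at $\sigma=0$ is at most $-\delta+\delta'<0$, a contradiction.

Hence $x'=y$. Comparison with $(0,x)$ gives $t\le\|y-x\|/\delta'$. Letting $\delta'\to\delta$ and using compactness and monotonicity completes the proof. ∎

**Proof of Lemma 4.** (a) Choose a decomposition of $p$ that gives weight $\omega_v(p)$ to $v$. By Lemma 3, any $p'\in\mathcal M$ has a decomposition in which $v$ has lost at most $\|p-p'\|/\delta$. Thus $\omega_v(p')\ge\omega_v(p)-\|p-p'\|/\delta$.

(b) Call $v$ *light* if $\omega_v(p)<\frac1{2(d+1)}$. Suppose that the light atoms of some decomposition have total weight $m>\frac12$. By Carathéodory's theorem, their contribution can be rewritten with at most $d+1$ of these same atoms, keeping the total weight $m$. In the resulting decomposition of $p$, some light atom has weight at least $m/(d+1)>\frac1{2(d+1)}$. This contradicts the definition of $\omega_v$. ∎

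## B Proof of Theorem 1

By (2) and strong convexity, the point returned by $\mathrm{FW}(z,\eta)$ is within distance
$$2\eta M\sqrt{\kappa/T}\ \le\ \eta\theta\delta/3\tag{5}$$
of the minimizer of $f$ over $z+\eta\mathcal M$. If this copy lies in $\mathcal M$ and contains $x^*$, that minimizer is $x^*$. All copies used by the algorithm lie in $\mathcal M$, because $v\in\mathcal M$.

Suppose that (3) holds at the start of a round. Write
$$x^*=z+\eta p^*,\qquad x^{(t)}=z+\eta p,\qquad x'=z+\eta p'.$$
Then $p^*,p,p'\in\mathcal M$. By (5), $\|p-p^*\|\le\theta\delta/3$. By construction, $\omega_v(p')\ge2\theta$.

*Every commitment is safe.* If the test in line 3 passes, then
$$\|p'-p^*\|\le\tfrac23\theta\delta+\tfrac13\theta\delta=\theta\delta .$$
Lemma 4(a) gives $\omega_v(p^*)\ge\theta$. This means that $x^*\in z+\theta\eta v+(1-\theta)\eta\mathcal M$, so (3) is preserved.

*The test passes with probability at least $1/2$.* The atom $v$ is drawn from the decomposition (1) of $p$. By Lemma 4(b), with conditional probability at least $\frac12$ we have
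$$\omega_v(p)\ge\frac1{2(d+1)}=4\theta.$$
In that case Lemma 4(a) gives $\omega_v(p^*)\ge2\theta$, so the copy used in line 2 contains $x^*$. By (5), both $x'$ and $x^{(t)}$ are then within $\eta\theta\delta/3$ of $x^*$, and the test passes.

*The rate.* Let $\eta_t$ be the free weight at the start of round $t$. We have shown that
$$\mathbb E\,\eta_{t+1}^2\le\frac{1+(1-\theta)^2}2\,\mathbb E\,\eta_t^2\le\Big(1-\frac\theta2\Big)\mathbb E\,\eta_t^2 .$$
By (2) and (3), $h(x^{(t)})\le LM^2\eta_t^2$, which gives the stated bound. A round consists of $2T=O(d^2\kappa\mathcal E)$ FW steps. Besides the state of the current FW run, only $z,\eta,x^{(t)}$ and $v$ are stored. ∎

## C Proof of Theorem 2

### C.1 A Replayable Projection

**Lemma 7.** *Let $a\in\mathbb R^d$, let $\bar x$ be its projection onto $\mathcal M$, and let $J\ge\log_2(2\mathcal E)$ be an integer. One can compute a convex combination $x=\sum_{i=1}^n\alpha_iv_i$ of $n\le1+129\mathcal EJ$ atoms with*
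$$\tfrac12\|x-a\|^2-\tfrac12\|\bar x-a\|^2\le\tfrac12\,4^{-J}M^2 .$$
*The computation makes $\mathcal E^{3/2}J^{O(1)}$ LMO calls and stores $O(J)$ vectors and $O(J^2)$ scalars. From the stored data, the pairs $(\alpha_i,v_i)$ can be enumerated with at most $n$ LMO calls. Each call comes with $dJ^{O(1)}$ arithmetic operations.*

*Proof.* One FW step gives an atom with error at most $M^2/2$. We store it as the initial list.

We now describe a phase that starts from a list $x=\sum_{i\le n}\alpha_iv_i$ with error at most $r^2/2$, where $r\le M$, and reduces the error to $r^2/8$. The lemma follows by running $J$ phases. A *pass* is one enumeration of the current list.

**The local problem.** Put
$$t=\min\{1,r/\delta\},\qquad\rho=r/t\in[\delta,M],\qquad e=\rho^2/64,\qquad y_0=(x-a)/t .$$
Let
$$\Xi=\Big\{\chi\in\mathbb R^n:\ 0\le\chi_i\le\alpha_i/t,\ \sum_i\chi_i=1\Big\},\qquad V\chi=\sum_i\chi_iv_i.$$
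For $q\in\mathcal M$ and $\chi\in\Xi$, the point $x+t(q-V\chi)$ lies in $\mathcal M$. It equals $a+t\,w(q,\chi)$, where
$$w(q,\chi):=y_0+q-V\chi .$$

Strong convexity gives $\|x-\bar x\|\le r$. By Lemma 3, the vector $w^*:=(\bar x-a)/t$ is therefore of the form $w(q^*,\chi^*)$. For $w=w(q,\chi)$, define $\mathrm{err}(w)=\frac12\|w\|^2-\frac12\|w^*\|^2$. Then
$$\|w^*-y_0\|\le\rho,\qquad \tfrac12\|w-w^*\|^2\le\mathrm{err}(w).\tag{6}$$
The error of the new point is $t^2\,\mathrm{err}(w)$. It suffices to reach $\mathrm{err}(w)\le8e$.

**Maximum-entropy weights.** Let $\Lambda=1+\ln n$ and $H(\chi)=\ln n+\sum_i\chi_i\ln\chi_i$, so that $0\le H\le\Lambda$ on $\Xi$. Define
$$\psi(y)=\max_{\chi\in\Xi}\ \langle y,V\chi\rangle-H(\chi),$$
with maximizer $\chi(y)$. Then $\psi$ is convex and $\nabla\psi(y)=V\chi(y)$. The function $H$ is 1-strongly convex for the $\ell_1$ norm, and $\|V(\chi-\chi')\|\le M\|\chi-\chi'\|_1$ on $\Xi$. Hence $\nabla\psi$ is $M^2$-Lipschitz.

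The optimality conditions give
$$\chi_i(y)=\min\big\{\alpha_i/t,\ \tau\exp\langle y,v_i\rangle\big\},\tag{7}$$
where the scalar $\tau$ makes the sum equal to one. This sum is a nondecreasing piecewise linear function of $\tau$ with at most $n$ breakpoints.

An element of given rank in a stream of length $n$ can be selected deterministically with $O(\log^2n)$ storage and $O(\log n)$ passes [21]. Binary search over the ranks locates the right linear piece, and one more pass gives $\tau$. Thus $\nabla\psi(y)$ costs $O(\Lambda^2)$ passes and $O(\Lambda^2)$ scalars.

**Step 1: solving the local problem with few passes.** Put
$$\beta=\sqrt\Lambda\,M/\rho,\qquad \sigma=\beta/M^2,\qquad K=\lceil128\beta\rceil,\qquad Y_0=0.$$
For $k=1,\dots,K$, compute
$$u_k=\nabla\psi\big(\sigma(Y_{k-1}+y_{k-1})\big),\qquad w_k=y_0+q_k-u_k,$$
$$y_k=\frac{\beta y_{k-1}+w_k}{1+\beta},\qquad Y_k=Y_{k-1}+y_k .$$
Here $q_k\in\mathcal M$ is a point with FW gap at most $e$ for the objective
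$$q\mapsto\frac{\|\beta y_{k-1}+y_0+q-u_k\|^2}{2(1+\beta)} .$$
The original FW algorithm finds it with $O(M^2/e)=O(\mathcal E)$ calls and no pass. The gradient of this objective at $q_k$ is $y_k$. Hence
$$\langle y_k,\,q_k-q^*\rangle\le e.\tag{8}$$

Write $D_k=y_k-y_{k-1}$ and $Z_k=\sigma(Y_{k-1}+y_{k-1})$. Smoothness and convexity of $\psi$ at $Z_k$ give
$$\psi(\sigma Y_k)\le\psi(Z_k)+\sigma\langle u_k,D_k\rangle+\tfrac12\sigma^2M^2\|D_k\|^2,$$
$$\psi(\sigma Y_{k-1})\ge\psi(Z_k)-\sigma\langle u_k,y_{k-1}\rangle .$$
Subtract and sum over $k$. Since $\psi(0)\le0$ and $\psi(\sigma Y_K)\ge\sigma\langle Y_K,V\chi^*\rangle-\Lambda$, we get
$$\sum_k\langle y_k,\,V\chi^*-u_k\rangle\le\frac\Lambda\sigma+\frac\beta2\sum_k\|D_k\|^2 .$$
Adding (8) and using $\Lambda/\sigma=\beta\rho^2$,
$$\sum_k\langle y_k,\,w_k-w^*\rangle\le Ke+\beta\rho^2+\frac\beta2\sum_k\|D_k\|^2 .\tag{9}$$

Next, the concave function $y\mapsto\langle y,w_k\rangle-\frac12\|y\|^2$ has gradient $w_k-y_k=\beta D_k$ at $y_k$. For every $y$, therefore,
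$$\langle y,w_k\rangle-\tfrac12\|y\|^2\le\langle y_k,w_k\rangle-\tfrac12\|y_k\|^2+\tfrac\beta2\big(\|y-y_{k-1}\|^2-\|y-y_k\|^2-\|D_k\|^2\big).$$

Let $\bar w$ and $\bar q$ be the averages of the $w_k$ and the $q_k$. Then $\bar w=w(\bar q,\bar\chi)$ for some $\bar\chi\in\Xi$. Sum the last inequality with $y=\bar w$. Use (9) together with $\langle y_k,w^*\rangle-\frac12\|y_k\|^2\le\frac12\|w^*\|^2$. The terms $\|D_k\|^2$ cancel, and (6) gives
$$K\,\mathrm{err}(\bar w)\le Ke+\beta\rho^2+\tfrac\beta2\|\bar w-y_0\|^2\le Ke+2\beta\rho^2+2\beta\,\mathrm{err}(\bar w).$$
Since $2\beta\rho^2\le Ke$ and $2\beta\le K/64$, we conclude that $\mathrm{err}(\bar w)\le3e$.

We have the vectors $\bar q$ and $\bar w$, but no short description of $\bar\chi$ or of the atoms of $\bar q$. The next two steps replace them.

**Step 2: one vector for the removed weights.** Put $\lambda=e/\Lambda$ and
$$\Phi(y)=\lambda\psi(y/\lambda)+\tfrac12\|y-y_0-\bar q\|^2 .$$
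This function is 1-strongly convex. Its gradient
$$\nabla\Phi(y)=y-w\big(\bar q,\chi(y/\lambda)\big)$$
is $(1+64\mathcal E\Lambda)$-Lipschitz, and it vanishes at a point within distance $M$ of $\bar w$. Nesterov's method [22], started at $\bar w$, thus finds $y$ with $\frac12\|\nabla\Phi(y)\|^2\le e$ after $O(\sqrt{\mathcal E\Lambda}\log(2\mathcal E\Lambda))$ evaluations of $\nabla\psi$.

Let $\chi=\chi(y/\lambda)$ and $w=w(\bar q,\chi)$. The optimality of $\chi$ gives $\langle y,V\chi\rangle\ge\langle y,V\bar\chi\rangle-\lambda\Lambda$, that is, $\langle y,w\rangle\le\langle y,\bar w\rangle+e$. Hence
$$\tfrac12\|w\|^2=\tfrac12\|w-y\|^2+\langle y,w\rangle-\tfrac12\|y\|^2\le2e+\tfrac12\|\bar w\|^2 ,$$
and so $\mathrm{err}(w)\le5e$.

**Step 3: one vector for the new atoms.** Let $c=y_0-V\chi$. From a fixed starting point, run
$$T'=\lceil2M^2/e\rceil\le129\mathcal E$$
steps of the original FW algorithm on $q\mapsto\frac12\|c+q\|^2$. By (2) and comparison with $\bar q$, its output $q$ satisfies $\mathrm{err}(w(q,\chi))\le6e$.

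The new list consists of the old atoms, with weights $\alpha_i-t\chi_i$, and the $T'$ new atoms, with $t$ times the weights in (1). This completes the phase.

**Storage and cost.** For each phase we keep the two vectors $c$ and $y/\lambda$ and the scalars $t,\tau,T'$. A pass repeats the FW runs of Step 3 for all completed phases. When an atom is regenerated, its initial weight is known from (1). Its current weight is obtained by applying (7) for each later phase in turn. This takes $O(Jd)$ operations and involves no other atom.

A pass thus makes $O(\mathcal EJ)$ LMO calls. Since $\Lambda=O(J)$, a phase makes $\sqrt{\mathcal E}J^{O(1)}$ passes, and $O(K\mathcal E)$ further calls in Steps 1 and 3. Summing over the $J$ phases proves the lemma. ∎

### C.2 Acceleration and Commitment

We may assume $\kappa\ge2$, by doubling $L$ if needed. Suppose that (3) holds at the start of a stage of Algorithm 2. Let
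$$g(p)=\frac{f(z+\eta p)}{L\eta^2},\qquad p^*=\frac{x^*-z}\eta .$$
Then $g$ is $1/\kappa$-strongly convex with 1-Lipschitz gradient, and $p^*$ minimizes it over $\mathcal M$. One FW step gives $p_0$ with $g(p_0)-g(p^*)\le M^2/2$.

We use the following consequence of [24, Proposition 4]. Run accelerated projected gradient on $g$ with step size 1 and momentum $(\sqrt\kappa-1)/(\sqrt\kappa+1)$. Suppose that each iterate $p_k$ is feasible and solves its projection problem $\min_{p\in\mathcal M}\frac12\|p-a_k\|^2$ to within $\epsilon'$. Then
$$g(p_k)-g(p^*)\le6\,(1-\kappa^{-1/2})^k\big(g(p_0)-g(p^*)\big)+O(\kappa^2\epsilon').$$

Lemma 7 provides $\epsilon'=\frac124^{-J}M^2$. After $k=O(\sqrt\kappa J)$ steps, strong convexity gives
$$\|p_k-p^*\|=O\big(\kappa^{3/2}2^{-J}M\big).$$
Since $\bar n=O(\mathcal EJ)$, this is at most $\delta/(2\bar n)$ when the constant $C$ in $J=\lceil C\ell\rceil$ is large enough. Only the list $p_k=\sum_{i\le n}\alpha_iv_i$ of the last projection is kept.

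Lemma 3 with $t=1/(2\bar n)$ gives a decomposition of $p^*$ in which entry $i$ of the list retains weight at least $c_i=(\alpha_i-\frac1{2\bar n})_+$. Therefore
$$p^*\in\sum_ic_iv_i+\Big(1-\sum_ic_i\Big)\mathcal M,\qquad 0<1-\sum_ic_i=\sum_i\min\Big\{\alpha_i,\frac1{2\bar n}\Big\}\le\frac12 .$$

Each stage thus preserves (3) and at least halves $\eta$. There are $O(\log(LM^2/\epsilon))$ stages, each with $O(\sqrt\kappa\,\ell)$ gradients and projections. The final FW step has error at most $L\eta^2M^2/2\le\epsilon$. The bounds on LMO calls, arithmetic and storage follow from Lemma 7. ∎

## D Submodular Minimization in Linear Space

We recall some standard facts [1]. An ordering $i_1,\dots,i_d$ of $V$, with prefixes $S_k=\{i_1,\dots,i_k\}$, defines the vertex $v$ of $B(F)$ with $v_{i_k}=F(S_k)-F(S_{k-1})$. Every vertex arises in this way.

The Lovász extension $\hat F(y)=\max_{v\in B(F)}\langle v,y\rangle$ equals $\langle v,y\rangle$ whenever $y_{i_1}\ge\dots\ge y_{i_d}$. Its minimum over $[0,1]^d$ is $F^*:=\min_SF(S)$. Define
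$$\gamma(F):=\min\{\|v\|_1:\ v\text{ is a vertex of }B(F)\}.$$

### D.1 Accuracy Relative to the Shortest Vertex

The next proof follows the classical analysis of normalized subgradient steps [22, Section 3.2].

**Lemma 8.** *Let $\gamma=\gamma(F)$, and let $1/\alpha$ be a positive integer. With $O(d^3/\alpha^2)$ LMO calls and $O(d)$ stored numbers, one can compute $m$ and $\Gamma$ such that*
$$F^*\le m\le F^*+\alpha\gamma,\qquad\gamma\le\Gamma\le4d\gamma .$$

*Proof.* Put $\sigma=\alpha/(8d)$, $T=d/\sigma^2$ and $y_1=0$. For $k=1,\dots,T$, let $g_k$ be a vertex with $\hat F(y_k)=\langle g_k,y_k\rangle$.

If $g_k=0$, then $\gamma=F^*=0$, and we return $m=\Gamma=0$. Otherwise let $\tilde g_k$ be $g_k/\|g_k\|_1$ with each entry rounded toward zero to a multiple of $\sigma/d$. Let $y_{k+1}$ be $y_k-\sigma\tilde g_k$, clipped to $[0,1]^d$. At the end, return
$$m=\min_k\hat F(y_k),\qquad\Gamma=\min_k\|g_k\|_1.$$
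The two lower bounds are immediate.

For every $z\in[0,1]^d$ we have $\|y_{k+1}-z\|^2\le\|y_k-z\|^2-2\sigma\langle\tilde g_k,y_k-z\rangle+\sigma^2$. Summing shows that some $k$ satisfies
$$\langle\tilde g_k,y_k-z\rangle\le\frac d{2\sigma T}+\frac\sigma2=\sigma.$$
Rounding changes this inner product by at most $\sigma$. For that $k$,
$$\langle g_k,\,y_k-z\rangle\le\frac\alpha{4d}\|g_k\|_1 .\tag{10}$$

Let $v$ be a vertex with $\|v\|_1=\gamma$, given by the ordering $i_1,\dots,i_d$. Let $y^*$ minimize $\hat F$ over the cube. Every $y\in[0,1]^d$ with $y_{i_1}\ge\dots\ge y_{i_d}$ satisfies
$$\hat F(y)-F^*\le\langle v,\,y-y^*\rangle\le\gamma .\tag{11}$$
Define $y^\circ$ by $y^\circ_{i_l}=1-\frac{2l-1}{2d}$. Then (11) holds on the whole box of $\ell_\infty$ radius $\frac1{2d}$ around $y^\circ$.

Apply (10) with $z=(1-\alpha)y^*+\alpha y^\circ$, and put $z'=z+\frac\alpha{2d}\operatorname{sign}(g_k)$. Convexity and (11) give $\hat F(z')\le F^*+\alpha\gamma$. The subgradient inequality and (10) give
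$$\hat F(z')\ge\hat F(y_k)+\langle g_k,z-y_k\rangle+\frac\alpha{2d}\|g_k\|_1\ge\hat F(y_k)+\frac\alpha{4d}\|g_k\|_1 .$$
Thus
$$\big(\hat F(y_k)-F^*\big)+\frac\alpha{4d}\|g_k\|_1\le\alpha\gamma.$$
Both terms on the left are nonnegative, which proves both upper bounds. ∎

### D.2 A Pair that Is Expensive to Separate

Add two symbols to $V$. The symbol $\top$ is regarded as belonging to every set, and $\bot$ to none. A *pair* is a two-element subset of $V\cup\{\top,\bot\}$ other than $\{\top,\bot\}$. A set *separates* a pair if it contains exactly one of its two members. Define
$$t_{ij}=\min\{F(S)-F^*:\ S\text{ separates }\{i,j\}\},\qquad t=\max_{\{i,j\}}t_{ij}.$$

**Lemma 9.** *We have $t\le\gamma(F)\le2d^3\,t$.*

*Proof.* The prefixes $S_0,\dots,S_d$ of any ordering separate all pairs. The first inequality thus follows from (11), applied to their indicator vectors.

For the second, let $G=F-F^*$. Since $G$ is nonnegative and submodular, both $G(A\cup B)$ and $G(A\cap B)$ are at most $G(A)+G(B)$.

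Build a family $\mathcal C$ of sets as follows. While some pair is not separated by a member of $\mathcal C$, add a set that separates it and has $G\le t$. Each addition strictly refines a partition of $d+2$ points, so $|\mathcal C|\le d+1$.

Every $i\in V$ lies in some member of $\mathcal C$ and outside some other member. In particular, the intersection of all members is empty, so $G(\emptyset)\le(d+1)t$. Let $A_i$ be the intersection of the members that contain $i$. Then $G(A_i)\le(d+1)t$.

Suppose that $j\in A_i$ and $j\ne i$. Then $A_j\subseteq A_i$. A member separating $\{i,j\}$ must contain $j$ and not $i$, so $i\notin A_j$. Hence $|A_j|<|A_i|$.

Order $V$ by increasing $|A_i|$. By the previous paragraph, each nonempty prefix is a union $S_k=A_{i_1}\cup\dots\cup A_{i_k}$. So $0\le G(S_k)\le d(d+1)t$ for all $k\ge0$. Every entry of the corresponding vertex has absolute value at most $d(d+1)t$. Therefore $\gamma(F)\le d^2(d+1)t\le2d^3t$. ∎

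### D.3 Proofs of Theorem 5 and Corollary 6

**Proof of Theorem 5.** We show how to remove one element from the ground set. Put $\alpha=1/(25d^4)$ and $\gamma=\gamma(F)$, and compute $\Gamma$ by Lemma 8. If $\Gamma=0$, then $0\in B(F)$ and the empty set is a minimizer. Otherwise $\gamma>0$, and $t>0$ by Lemma 9.

For each pair $\{i,j\}$, consider the two functions
$$F^\pm_{ij}(S)=F(S)\pm\Gamma\big(\mathbf 1_S(i)-\mathbf 1_S(j)\big).$$
Up to an additive constant, they are submodular and vanish at $\emptyset$. Their base polytopes are translates of $B(F)$ by vectors of $\ell_1$ norm at most $2\Gamma$. Each of them therefore has a vertex of $\ell_1$ norm at most $3\Gamma$.

The smaller of the two values $F^\pm_{ij}(S)$ is $F(S)-\Gamma$ if $S$ separates the pair, and $F(S)$ otherwise. Since $t_{ij}\le\gamma\le\Gamma$,
$$\min_{\pm}\ \min_S\ F^\pm_{ij}(S)=F^*-\Gamma+t_{ij}.$$
Two applications of Lemma 8 give a number $m_{ij}$ that exceeds this value by at least $0$ and at most
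$$3\alpha\Gamma\le12d\alpha\gamma\le24d^4\alpha\,t<t .$$

Go through the pairs one at a time, keeping only a pair with the largest $m_{ij}$. A pair with $t_{ij}=t$ has $m_{ij}\ge F^*-\Gamma+t$. A pair with $t_{ij}=0$ has $m_{ij}<F^*-\Gamma+t$. The chosen pair therefore has $t_{ij}>0$, which means that no minimizer separates it.

There are three cases:

- If $i,j\in V$, merge them into one element.
- If the pair is $\{i,\top\}$, put $i$ in the solution.
- If the pair is $\{i,\bot\}$, exclude $i$.

After subtracting a constant, we obtain a submodular function on $d-1$ elements whose minimizers correspond to those of $F$. We repeat until the ground set is empty or $\Gamma=0$.

The current function is described by one label per original element. Its greedy vertices cost one LMO call on $B(F)$ each: place the included elements first, keep merged elements adjacent, place the excluded elements last, and add up the entries of merged elements.

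There are at most $d$ rounds. Each has $O(d^2)$ applications of Lemma 8, which cost $O(d^{11})$ calls each. The total is $O(d^{14})$.

In Lemma 8, the entries of $y_k$ are multiples of $\sigma^2/d$ in $[0,1]$, so they have $O(\log 2d)$ bits. For integer-valued $F$, the vertices and $\Gamma$ are integral and of magnitude $O(dU)$. The rounding in Lemma 8 takes $O(\log 2d)$ comparisons per entry. All $O(d)$ stored numbers thus have $O(\log(2dU))$ bits. ∎

**Proof of Corollary 6.** Projecting $a$ onto $B(F)$ amounts to finding the minimum-norm point of $B(F-a)$. The decomposition algorithm [9], [1] finds this point exactly with at most $2d-1$ submodular minimizations. Each is over a minor of $F$ plus a modular function. Between minimizations, its state is an ordered partition of $V$ and the entries already determined.

By Theorem 5, an exact projection therefore costs $O(d^{15})$ LMO calls and $O(d)$ stored numbers. Start from one FW step, which has error at most $LM^2/2$. Accelerated projected gradient [22] then reaches error $\epsilon$ with $O(\sqrt\kappa\log(LM^2/\epsilon))$ gradients and projections. ∎
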